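\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bz}{\bar z}
\newcommand{\Hmax}{H_{\mathrm{max}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\AC}{AC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Krein's Resolvent Formula]{A Short Proof of Krein's
Resolvent Formula \\ in Terms of Boundary Data Maps}
\author{Claude}
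\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Krein-type formula of Clark, Gesztesy, Nichols, and
Zinchenko, which expresses the resolvent difference of any two self-adjoint
realizations of a regular Sturm--Liouville expression through a boundary data map.
One integration by parts and one passage to adjoints factor the resolvent difference
through a $2\times2$ matrix $M(z)$. Krein's formula then reduces to the identity
$MXM=M$ for a generalized inverse $X$ of $M$, so degenerate and non-degenerate pairs
of boundary conditions are handled together.

The same approach yields brief proofs of the associated trace formula and of the
formula for the symmetrized perturbation determinant.
\end{abstract}

\maketitle

{\scriptsize \tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

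This paper is concerned with Krein's resolvent formula for three-coefficient
Sturm--Liouville operators on a finite interval, written in terms of boundary data
maps. Such a map converts one set of boundary values of a solution into another, the
Dirichlet-to-Neumann map being the standard example. Boundary data maps were studied
for separated boundary conditions in \cite{CGM10} and \cite{GZ12}, and for all
self-adjoint boundary conditions by Clark, Gesztesy, Nichols, and Zinchenko
\cite{CGNZ14}. The principal result of the latter paper, \cite[Theorem~4.9]{CGNZ14},
gives three formulas for the resolvent difference of two self-adjoint realizations. The
first is valid for every pair. The other two apply when a certain matrix $S$, built
from the two boundary conditions, has rank two or rank one, respectively. Our aim is a
simpler proof of all three.

The proof in \cite{CGNZ14} rests on a calculus for changing boundary traces and on
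five preparatory results (Lemmas 4.2, 4.5, 4.6, 4.7 and Theorem 4.8 there), and it
treats the possible ranks of $S$ separately. A second route is the theory of boundary
triples \cite{DM91}, \cite[Ch.~2]{BHS20}. There one builds a triple adapted to the
first boundary condition, introduces its Weyl function, and rewrites the second
boundary condition in the new coordinates. The first formula is then the one of
Albeverio and Pankrashkin \cite{AP05} (see also \cite{Pa06}), which they derive from
Krein's formula for linear relations. The rank-one formula needs a further reduction
to the range of $S$.

The proof below needs one lemma. It uses no auxiliary Weyl function, no change of
boundary triple, no linear relations, and no distinction of cases. The idea is to use
the solution operators $K$ and $K'$ of \emph{both} boundary value problems. In terms
of them the resolvent difference equals $K'(z)SK(\bz)^*$, and this is already the
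first formula. Taking adjoints gives a second factorization, $K'(z)M(z)K'(\bz)^*$,
where $M(z)$ is the matrix to be inverted in the other two formulas. These formulas,
together with the required invertibility, can be read off from the two factorizations.

The ingredients are known. Our lemma is the usual formula for the adjoint of a
$\ga$-field \cite{DM91}, and the description of self-adjoint boundary conditions at
the start of its proof appears in \cite{AP05}. Observing that two resolvents differ by
a solution of the homogeneous equation is the customary first step toward Krein's
formula; see \cite[Sect.~2.6]{BHS20} or, for a recent instance,
\cite[Theorem~4.2]{Li26}. The identity with the constant matrix $S$ in the middle is a
form of the resolvent difference formula of Latushkin and Sukhtaiev
\cite[Sect.~1.2]{LS20}, and is close to \cite[Lemma~4.7]{CGNZ14}. Taking adjoints at
$\bz$ is used in \cite{AP05}, \cite{Pa06} to relate two versions of Krein's formula.
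What we add is the arrangement of these facts, and in particular the reduction of
Krein's formula to the equation $MXM=M$, which to our knowledge has not been noted.

The paper is organized as follows. Section \ref{s2} fixes the setting and lists the
three textbook facts on which the proof depends. Section \ref{s3} contains the complete
proof of Krein's formula, Theorem \ref{t3.2}. In Section \ref{s4} we apply the method to
the trace formula and the symmetrized perturbation determinant of
\cite[Sect.~5]{CGNZ14}. No result of \cite{CGNZ14} is used in any of the proofs, and our
references to it follow the numbering of the arXiv version of April 2012.

A word on notation. We write $\cH=L^2((a,b);r\,dx)$. Scalar products in $\cH$ and in
$\bbC^2$ are both denoted by $(\cdot,\cdot)$ and are linear in the second entry. The
identities in these spaces are $I$ and $I_2$. The symbols $\dom(T)$, $\ran(T)$,
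$\ker(T)$, $\rho(T)$, and $\overline T$ stand for the domain, range, null space,
resolvent set, and closure of an operator $T$. A prime always marks an object attached
to the second boundary condition, never a derivative.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basics on Regular Sturm--Liouville Operators and Boundary Traces} \label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section collects definitions and standard facts, for which we refer to
\cite[Ch.~13]{We03} and \cite[Chs.~2, 10]{Ze05}.

\begin{hypothesis} \label{h2.1}
The interval $(a,b)$ is bounded, and $p,q,r$ are real-valued functions on it with
$p,r>0$ a.e.\ and $1/p,\,q,\,r\in L^1((a,b);dx)$.
\end{hypothesis}

Put $u^{[1]}=p\,du/dx$ and $\tau u=r^{-1}\big(-du^{[1]}/dx+qu\big)$. The maximal
operator $\Hmax$ acts as $\tau$ on
\begin{equation}
\dom(\Hmax)=\big\{u\in\cH \,\big|\, u,u^{[1]}\in\AC([a,b]);\ \tau u\in\cH\big\}.
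\end{equation}
By existence and uniqueness for the initial value problem, the solution space
$\cN_z=\ker(\Hmax-zI)$ satisfies
\begin{equation} \label{2.2}
\dim(\cN_z)=2,\quad z\in\bbC.
\end{equation}
With the Dirichlet and Neumann traces
\begin{equation}
\ga_Du=\begin{pmatrix}u(a)\\u(b)\end{pmatrix},\quad
\ga_Nu=\begin{pmatrix}u^{[1]}(a)\\-u^{[1]}(b)\end{pmatrix},
\end{equation}
integration by parts gives Lagrange's identity,
\begin{equation} \label{2.4}
(\tau u,v)-(u,\tau v)=(\ga_Nu,\ga_Dv)-(\ga_Du,\ga_Nv),\quad u,v\in\dom(\Hmax).
\end{equation}

Next, let $A,B\in\bbC^{2\times2}$ satisfy
\begin{equation} \label{2.5}
\rank(A\ \ B)=2,\quad AJA^*=BJB^*,\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The associated boundary trace map is
\begin{equation} \label{2.6}
\ga u=A\begin{pmatrix}u(a)\\u^{[1]}(a)\end{pmatrix}
-B\begin{pmatrix}u(b)\\u^{[1]}(b)\end{pmatrix}=D\ga_Du+N\ga_Nu,
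\end{equation}
where $D=(A_1\ \ {-B_1})$ and $N=(A_2\ \ B_2)$ are formed from the columns $A_j,B_j$ of
$A,B$. Since $AJA^*-BJB^*=ND^*-DN^*$, condition \eqref{2.5} says that
\begin{equation} \label{2.7}
\rank(D\ \ N)=2,\quad DN^*=ND^*.
\end{equation}
The restriction $H=H_{A,B}$ of $\Hmax$ to $\ker(\ga)$ is self-adjoint, and every
self-adjoint restriction of $\Hmax$ is of this form (\cite[Theorem~13.14]{We03},
\cite[Theorem~10.4.2]{Ze05}). In particular, $\rho(H)$ is invariant under complex
conjugation, and $R(z)=(H-zI)^{-1}$ obeys
\begin{equation} \label{2.8}
R(\bz)^*=R(z),\quad z\in\rho(H).
\end{equation}

Let $A',B'$ be a second pair satisfying \eqref{2.5}, with corresponding objects $\ga'$,
$D'$, $N'$, $H'$, $R'(z)$. Following \cite{CGNZ14}, we set
\begin{equation} \label{2.9}
\ga^\perp=(DD^*+NN^*)^{-1}(D\ga_N-N\ga_D),\qquad S=N'D^*-D'N^*.
\end{equation}
The inverse exists by the rank condition in \eqref{2.7}. In \cite{CGNZ14} the symbols
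for $\ga$, $\ga'$, $\ga^\perp$, and $S$ are $\ga_{A,B}$, $\ga_{A',B'}$,
$\ga^\perp_{A,B}$, and $S_{A',B',A,B}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boundary Data Maps and Krein's Resolvent Formula} \label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the main theorem, using only \eqref{2.2}, \eqref{2.4}, and
\eqref{2.8}. A single application of Lagrange's identity both solves the boundary value
problem and identifies the adjoint of its solution operator.

\begin{lemma} \label{l3.1}
Assume Hypothesis \ref{h2.1} and let $z\in\rho(H)$. Then $\ga$ maps $\cN_z$ bijectively
onto $\bbC^2$, and its inverse $K(z)\colon\bbC^2\to\cN_z\subset\cH$ satisfies
\begin{equation} \label{3.1}
\ga^\perp R(\bz)=K(z)^*,\qquad \ga'R(\bz)=SK(z)^*.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{2.7}, the map $c\mapsto(-N^*c,D^*c)$ sends $\bbC^2$ injectively into the
two-dimensional null space of $(D\ \ N)$, hence onto it. Let $f\in\cH$ and $u=R(\bz)f$.
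Since $\ga u=0$, there is $c\in\bbC^2$ with $\ga_Du=-N^*c$ and $\ga_Nu=D^*c$.
Substitution into the definitions of $\ga^\perp$ and $\ga'$ gives
\begin{equation} \label{3.2}
\ga^\perp u=c,\qquad \ga'u=Sc,
\end{equation}
and substitution into \eqref{2.4} gives
\begin{equation} \label{3.3}
(f,v)=(\tau u,v)-(u,\tau v)=(c,\ga v),\quad v\in\cN_z.
\end{equation}
As $f$ is arbitrary, $\ga v=0$ forces $v=0$. So $\ga$ is injective on $\cN_z$, and
bijective by \eqref{2.2}. Now \eqref{3.3} states that $K(z)^*f=c$, and \eqref{3.2}
becomes \eqref{3.1}.
\end{proof}

For $z\in\rho(H)$, the \emph{boundary data map} is the $2\times2$ matrix
\begin{equation} \label{3.4}
\La(z)=\ga'K(z),\quad\text{that is,}\quad \La(z)\ga v=\ga'v,\quad v\in\cN_z.
\end{equation}
This is the map $\La_{A,B}^{A',B'}(z)$ of \cite{CGNZ14}. For $z\in\rho(H')$, the lemma
applied to the pair $A',B'$ provides the inverse $K'(z)$ of $\ga'|_{\cN_z}$.

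We can now state and prove Krein's formula in the form of \cite[Theorem~4.9]{CGNZ14}.

\begin{theorem} \label{t3.2}
Assume Hypothesis \ref{h2.1}, let the pairs $A,B$ and $A',B'$ satisfy \eqref{2.5}, and
let $z\in\rho(H)\cap\rho(H')$. \\
$(i)$ The matrix $\La(z)$ is invertible, and
\begin{equation} \label{3.5}
R'(z)=R(z)-\big[\ga^\perp R(\bz)\big]^*\La(z)^{-1}S\big[\ga^\perp R(z)\big].
\end{equation}
$(ii)$ Let $P$ be the orthogonal projection in $\bbC^2$ onto $\ran(S)$. Whatever the
rank of $S$, the operator $\ga'R(z)$ has range $\ran(S)$, the map
$\lambda(z)=P\La(z)S^*P\big|_{\ran(S)}$ is invertible on $\ran(S)$, and
\begin{equation} \label{3.6}
R'(z)=R(z)-\big[\ga'R(\bz)\big]^*\lambda(z)^{-1}\big[\ga'R(z)\big].
\end{equation}
In particular, if $S$ is invertible, then
\begin{equation} \label{3.7}
R'(z)=R(z)-\big[\ga'R(\bz)\big]^*\big[\La(z)S^*\big]^{-1}\big[\ga'R(z)\big].
\end{equation}
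\end{theorem}

\begin{proof}
$(i)$ Since $K'(z)\ga'$ is the identity on $\cN_z$, we have $K(z)=K'(z)\La(z)$, and so
$\La(z)$ is invertible. The operator $W(z)=R(z)-R'(z)$ maps $\cH$ into $\cN_z$, and
$\ga'W(z)=\ga'R(z)$. Hence, by \eqref{3.1},
\begin{equation} \label{3.8}
W(z)=K'(z)\ga'R(z)=K'(z)SK(\bz)^*.
\end{equation}
In view of $K'(z)=K(z)\La(z)^{-1}$ and \eqref{3.1}, this is \eqref{3.5}.

$(ii)$ Put $M(z)=\La(z)S^*$. Writing \eqref{3.8} at $\bz$ and taking adjoints gives
\begin{equation} \label{3.9}
W(z)=K(z)S^*K'(\bz)^*=K'(z)M(z)K'(\bz)^*.
\end{equation}
Applying $\ga'$ to \eqref{3.9}, and using \eqref{3.1} again, we obtain
\begin{equation} \label{3.10}
\ga'R(z)=M(z)K'(\bz)^*,\qquad \big[\ga'R(\bz)\big]^*=K(z)S^*=K'(z)M(z).
\end{equation}
Thus $M(z)K'(\bz)^*=\ga'R(z)=SK(\bz)^*$. The maps $K(\bz)^*$ and $K'(\bz)^*$ are onto
$\bbC^2$, being adjoints of injective maps, so $M(z)$ and $\ga'R(z)$ have range
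$\ran(S)$. Also $\ker(M(z))=\ker(S^*)=\ran(S)^\perp$. Therefore $M(z)$ restricts to a
bijection of $\ran(S)$, and this restriction is $\lambda(z)$. It follows that
$M(z)\lambda(z)^{-1}M(z)=M(z)$, and \eqref{3.10}, \eqref{3.9} yield
\begin{equation} \label{3.11}
\big[\ga'R(\bz)\big]^*\lambda(z)^{-1}\big[\ga'R(z)\big]
=K'(z)M(z)\lambda(z)^{-1}M(z)K'(\bz)^*=W(z). \qedhere
\end{equation}
\end{proof}

\begin{remark} \label{r3.3}
$(i)$ The three formulas of \cite[Theorem~4.9]{CGNZ14} are \eqref{3.5}, \eqref{3.7}, and
\eqref{3.6} with $\rank(S)=1$. The representation $\La(z)S^*=\ga'[\ga'R(\bz)]^*$ of
\cite[Theorem~4.8]{CGNZ14} is not needed here. It follows for every $z\in\rho(H)$ on
applying $\ga'$ to $[\ga'R(\bz)]^*=K(z)S^*$.

$(ii)$ The proof identifies every matrix that can stand in the middle of Krein's
formula. Since $K'(z)$ is injective and $K'(\bz)^*$ is surjective, \eqref{3.9} and
\eqref{3.10} show that for $X\in\bbC^{2\times2}$,
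\begin{equation}
R'(z)=R(z)-\big[\ga'R(\bz)\big]^*X\big[\ga'R(z)\big]
\quad\Longleftrightarrow\quad M(z)XM(z)=M(z).
\end{equation}
The choice $X=\lambda(z)^{-1}P$ made in \eqref{3.6} is the Moore--Penrose inverse of
$M(z)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trace Formulas and Symmetrized Perturbation Determinants} \label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we apply the solution operator $K$ to two further results of
\cite{CGNZ14}. Let $z\in\rho(H)$ and $v\in\dom(\Hmax)$. The function $v-R(z)(\tau-z)v$
lies in $\cN_z$ and has boundary data $\ga v$. This gives Green's representation formula
\begin{equation} \label{4.1}
v=R(z)(\tau-z)v+K(z)\ga v.
\end{equation}
We begin with the trace formula of \cite[Theorem~5.4]{CGNZ14}.

\begin{theorem} \label{t4.1}
Under the assumptions of Theorem \ref{t3.2},
\begin{equation} \label{4.2}
\tr_{\cH}\big(R'(z)-R(z)\big)
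=-\tr_{\bbC^2}\Big(\La(z)^{-1}\frac{d}{dz}\La(z)\Big)
=-\frac{d}{dz}\ln\big({\det}_{\bbC^2}(\La(z))\big).
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{4.1} at $w\in\rho(H)$, applied to $v=K(z)c$, gives
$K(w)-K(z)=(w-z)R(w)K(z)$. In particular, $K(\cdot)$ is continuous. Applying $\ga'$ and
using \eqref{3.1}, we get
\begin{equation} \label{4.3}
\La(w)-\La(z)=(w-z)SK(\bar w)^*K(z),
\end{equation}
so that $\frac{d}{dz}\La(z)=SK(\bz)^*K(z)$. Since
$R'(z)-R(z)=-K(z)\La(z)^{-1}SK(\bz)^*$, cyclicity of the trace proves the first equality
in \eqref{4.2}. The second is Jacobi's formula.
\end{proof}

\begin{remark} \label{r4.2}
For nonreal $z$, \eqref{3.9} and $W(\bz)=W(z)^*$ imply $M(\bz)=M(z)^*$. Taking $w=\bz$
in \eqref{4.3} and multiplying by $S^*$ then gives
\begin{equation}
\operatorname{Im}(M(z))=\operatorname{Im}(z)\,[K(z)S^*]^*[K(z)S^*].
\end{equation}
Hence $M(\cdot)$ is a Nevanlinna--Herglotz function. In the upper half-plane its
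imaginary part is positive definite on $\ran(S)$; cf.\ \cite[Corollary~4.12]{CGNZ14}.
\end{remark}

The determinant formula requires a standard fact about form domains, whose proof we
include.

\begin{lemma} \label{l4.3}
Assume Hypothesis \ref{h2.1}, let $N'$ be invertible, and equip
$\cV=\dom\big(|H'|^{1/2}\big)$ with its graph norm. Then $\dom(\Hmax)\subset\cV$, and
$\cV$ embeds continuously into $C([a,b])$. In particular, $\ga_D$ is bounded on $\cV$.
\end{lemma}

\begin{proof}
Let $E(h)=\int_a^b dx\,p^{-1}|h^{[1]}|^2$ and
$\cV_0=\{h\in\AC([a,b])\,|\,E(h)<\infty\}$, so that $\dom(\Hmax)\subset\cV_0$. Given
$\varepsilon>0$, divide $[a,b]$ into finitely many intervals, on each of which $1/p$ has
integral at most $\varepsilon/2$. For $x,y$ in one such interval, the Cauchy--Schwarz
inequality gives $|h(x)|^2\le\varepsilon E(h)+2|h(y)|^2$. Averaging in $y$ with weight
$r$ yields
\begin{equation} \label{4.5}
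\|h\|_\infty^2\le\varepsilon E(h)+C_\varepsilon\|h\|_{\cH}^2,\quad h\in\cV_0.
\end{equation}
The matrix $\Theta=(N')^{-1}D'$ is self-adjoint by \eqref{2.7}. By \eqref{4.5}, the
symmetric form
\begin{equation}
Q(f,g)=\int_a^b dx\,\Big[p^{-1}\overline{f^{[1]}}g^{[1]}+q\overline fg\Big]
-(\ga_Df,\Theta\ga_Dg),\quad f,g\in\cV_0,
\end{equation}
is closed and bounded from below, with form norm equivalent to
$(E(h)+\|h\|_{\cH}^2)^{1/2}$. Integration by parts gives $Q(f,g)=(f,H'g)$ for
$f\in\cV_0$ and $g\in\dom(H')$. So the self-adjoint operator associated with $Q$ extends
$H'$, and hence equals $H'$. The second representation theorem
\cite[Theorem~VI.2.23]{Ka80} now gives $\cV=\cV_0$ with equivalent norms, and
\eqref{4.5} gives the embedding.
\end{proof}

We conclude with \cite[Theorem~5.1]{CGNZ14}. Any Borel branch of the square root may be
used in its statement.

\begin{theorem} \label{t4.4}
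In addition to the assumptions of Theorem \ref{t3.2}, let $N'$ be invertible, and put
$Y=(H'-zI)^{1/2}$. Then $\overline{YR(z)Y}-I$ is bounded and of rank at most two, and
\begin{equation} \label{4.7}
{\det}_{\cH}\Big(\overline{YR(z)Y}\Big)
=\frac{{\det}_{\bbC^2}(N)}{{\det}_{\bbC^2}(N')}\,{\det}_{\bbC^2}(\La(z)).
\end{equation}
\end{theorem}

\begin{proof}
With $C=D-N(N')^{-1}D'$, one has
\begin{equation} \label{4.8}
\ga-C\ga_D=N(N')^{-1}\ga'.
\end{equation}
The operator $Y$ is an isomorphism of $\cV$ onto $\cH$. If $f\in\cV$, then $v=Y^{-1}f$
lies in $\dom(H')$, so $(\tau-z)v=Yf$ and, by \eqref{4.8}, $\ga v=C\ga_Dv$. Thus
\eqref{4.1} gives
\begin{equation}
YR(z)Yf=f-[YK(z)]\big[C\ga_DY^{-1}\big]f,\quad f\in\cV.
\end{equation}
By Lemma \ref{l4.3}, the two brackets are bounded maps $\bbC^2\to\cH$ and
$\cH\to\bbC^2$. Interchanging them does not change the determinant. The left-hand side
of \eqref{4.7} is therefore the determinant of
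\begin{equation}
I_2-C\ga_DK(z)=(\ga-C\ga_D)K(z)=N(N')^{-1}\La(z). \qedhere
\end{equation}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
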